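# HESSIAN MAJORIZATION AND THE WORK OF HARVEY–LAWSON AND KUO–TRUDINGER

Claude

*Autonomous unpublished manuscript*

**Abstract**

Harvey and Lawson proved that an invariant Gårding–Dirichlet operator $F$ of degree $N$ on $n\times n$ matrices majorizes the determinant on the positive definite cone. We find the best possible lower bound in every degree. When $N\le n$, the Gårding cone of $F$ necessarily contains the cone $\Gamma_N$ of the Hessian operator $\sigma_N$, and $F(A)/F(I)\ge \sigma_N(A)/\sigma_N(I)$ on all of $\Gamma_N$. Equality at one non-scalar matrix forces $F$ to be a multiple of $\sigma_N$. When $N=dn+r$, the extremal operator is $\det^d\sigma_r$. These results hold in the real, complex and quaternionic cases.

As an application, in the real case with $N<n$, the exponent $n$ in the Alexandrov estimate for $F^{1/N}$ is lowered to $N$ if $N>n/2$, and to any number greater than $n/2$ otherwise. Examples show that neither hyperbolicity nor invariance can be dropped.

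**Table of Contents**

1. Introduction
2. The Basic Lemma – Majorization by Critical Points
3. Two Operations on Gårding Eigenvalues
4. Invariant G-D Operators – Proof of the Main Theorem
5. Operators of High Degree and the Work of Pham
6. Maximum Estimates – Work of Kuo–Trudinger
7. Positive Coefficients or a Central Ray are not Enough

Appendix A. Weak Majorization

## 1. Introduction.

The $L^\infty$ estimates of B. Guo, D. H. Phong and F. Tong [GPT] rest on a structural hypothesis which holds once the operator is known to dominate the determinant. F. R. Harvey and H. B. Lawson [HL₂] established this domination for all invariant Gårding–Dirichlet operators. Their inequality gives no information at a matrix with a zero or negative eigenvalue, although many such matrices are usually admissible. Our aim is to *identify the smallest invariant Gårding–Dirichlet operator of each degree, and to show that all the others dominate it on its whole Gårding cone.*

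The operators are as follows. Set $e=(1,\dots,1)\in\mathbb R^n$. A **universal G-D polynomial** is a real symmetric homogeneous polynomial $p$ on $\mathbb R^n$, of degree $N\geq 1$, with $p(e)>0$ and such that:

(i) $t\mapsto p(te+x)$ has only real roots, for every $x\in\mathbb R^n$;

(ii) the **Gårding cone** $\Gamma(p)$, which is the component of $\{p\neq0\}$ containing $e$, contains $\mathbb R^n_{>0}$.

Let $\mathcal S$ be the space of real symmetric, complex Hermitian, or quaternionic Hermitian $n\times n$ matrices, and let $\lambda(A)\in\mathbb R^n$ be the list of eigenvalues of $A\in\mathcal S$. By [HL₂, Thm. 4.1], the **invariant Gårding–Dirichlet (G-D) operators** on $\mathcal S$ are exactly the functions
$$F(A)=p(\lambda(A))$$
with $p$ a universal G-D polynomial, and every such $p$ has non-negative coefficients. The Gårding cone of $F$ is $\Gamma_F=\{A:\lambda(A)\in\Gamma(p)\}$. **We always normalize so that $F(I)=p(e)=1$.**

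The standard examples are the normalized Hessian operators and their cones,
$$E_k=\binom nk^{-1}\sigma_k,\qquad \Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad 1\le k\le n.$$
We use these symbols both on $\mathbb R^n$ and on $\mathcal S$, and we put $E_0=1$. Thus $E_n=\det$ and $\Gamma_n=\{A>0\}$. Maclaurin's inequalities say that $E_k^{1/k}\ge E_l^{1/l}$ on $\Gamma_l$ when $k\le l$.

The main theorem of [HL₂] is the inequality
$$F(A)^{1/N}\ \ge\ (\det A)^{1/n}\qquad\text{for } A>0. \tag{1.1}$$
We prove the following.

**MAIN THEOREM 1.1.** *Let $F$ be an invariant G-D operator of degree $N$ on $\mathcal S$, with $F(I)=1$.*

*(a) If $N\le n$, then $\Gamma_N\subset\Gamma_F$ and*
$$F(A)\ \ge\ E_N(A)\qquad\text{for all } A\in\Gamma_N. \tag{1.2}$$

*(b) If $N=dn+r$ with $d\ge1$ and $0\le r<n$, then*
$$F(A)\ \ge\ (\det A)^d\,E_r(A)\qquad\text{for all } A>0. \tag{1.3}$$

*(c) In either case, if equality holds at one matrix of the indicated cone which is not a multiple of $I$, then the two sides are the same polynomial.*

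In each case the right-hand side is itself a normalized invariant G-D operator of degree $N$, and the indicated cone is its Gårding cone. So **for no $n$ and $N$ can the cone be enlarged, or the bound be raised at any point.** Maclaurin's inequalities recover (1.1), and the new bound is strictly stronger unless $n$ divides $N$.

The substance of the theorem is part (a), where the inclusion of cones is a conclusion and not a hypothesis. Part (b), and part (a) for $A>0$, follow quickly from Muirhead's inequality.

There have been several extensions of (1.1).

- Harvey and Lawson [HL₃] replaced invariance by the Central Ray Hypothesis, that $D_IF$ is a positive multiple of $I$.
- H. Fang, B. Ma and J. Wu [FMW] characterized, by a semistability condition, the operators in a wider class for which (1.1) holds up to a constant.
- D. Pham [Ph] extended (1.1) to Euclidean Jordan algebras.

The first two results concern the determinant on the positive cone. Pham's paper is the closest to ours. He deduced that $F^{1/N}\ge E_2^{1/2}$ on $\Gamma_2$, assuming the Central Ray Hypothesis and $\Gamma_2\subset\Gamma_F$. He showed that the corresponding statement for $\sigma_k$ is false when $3\le k\le n-1$, and he left open whether it holds for invariant operators. We obtain a positive answer for all operators of degree at most $k$, and for all operators, of any degree, generated from these by products and compositions (Section 5). We do not settle his question for an arbitrary operator of degree greater than $k$. For other results on symmetric hyperbolic polynomials, including a classification of the cubics, see [BLS].

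The proof of (1.1) uses hyperbolicity only to know that the coefficients of $p$ are non-negative, and then applies an inequality going back to L. Gurvits [Gu₂]. That information cannot give (1.2), as Example 7.1 shows. Instead we travel from a multiple of $e$ to a given point of $\Gamma_N$ by lowering a block of equal coordinates, and we drop each coordinate from the block when it reaches its final value. We show that the Gårding eigenvalues of the direction of travel for $p$ stay weakly majorized by those for $E_N$. The difficult step is dropping a coordinate. The Helton–Vinnikov theorem reduces it to a statement about two symmetric matrices, with which we begin.

## 2. The Basic Lemma – Majorization by Critical Points.

For a finite list $w$ of non-negative numbers, let $S_j(w)$ be the sum of its $j$ largest entries, or of all its entries if there are fewer than $j$. We write
$$w\prec_w v\qquad\text{if}\qquad S_j(w)\le S_j(v)\ \text{ for all } j\ge1 .$$
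The two lists may have different lengths, and zero entries play no role. For a real symmetric matrix $X$, we write $S_j(X)$ for the sum of its $j$ largest eigenvalues. The standard facts (A.1)–(A.3) used below are stated in Appendix A.

For $v\in\mathbb R^m_{\ge0}$ with $m\ge2$, set $\chi_v(t)=\prod_i(t-v_i)$, and let $v'\in\mathbb R^{m-1}_{\ge0}$ be the list of zeros of the derivative $\chi_v'$. Rolle's Theorem and a comparison of coefficients give
$$\min v'\ge\min v,\qquad \sum v_i'=\Big(1-\frac1m\Big)\sum v_i. \tag{2.1}$$

**BASIC LEMMA 2.1.** *Let $m\ge2$. Let $W=\operatorname{diag}(w_1,\dots,w_M)$ and $B$ be real symmetric $M\times M$ matrices with*
$$0\le B\le W\qquad\text{and}\qquad B_{ii}=\frac{w_i}{m}\quad\text{for all } i .$$
*If $v\in\mathbb R^m_{\ge0}$ and $w\prec_w v$, then $\lambda(W-B)\prec_w v'$.*

No relation between $M$ and $m$ is assumed. We first record two known properties of critical points (compare [Pe], [BB]).

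**Lemma 2.2.** *Let $u,v\in\mathbb R^m_{\ge0}$.*

*(1) If $b_i=\sqrt{v_i/m}$, then $\operatorname{diag}(v)-bb^t$ has eigenvalues $(v',0)$.*

*(2) If $u\prec_w v$, then $u'\prec_w v'$.*

**Proof.** Put $V=\operatorname{diag}(v)$. Then
$$\det(tI-V+bb^t)=\chi_v(t)\Big(1+\frac1m\sum_i\frac{v_i}{t-v_i}\Big)=\frac tm\,\chi_v'(t),$$
which is (1).

Let $\Pi$ be orthogonal projection onto $(1,\dots,1)^\perp\subset\mathbb R^m$. The matrix $V-bb^t=V^{1/2}\Pi V^{1/2}$ has the same eigenvalues as $\Pi V\Pi$. By (A.2), the function $v\mapsto S_j(v')=S_j(\Pi V\Pi)$ is convex and non-decreasing in each variable. It is clearly symmetric, so (2) follows from (A.1). ∎

**Proof of Basic Lemma 2.1.** After adding zero rows and columns and permuting the basis, we may assume that $M\ge m$ and $w_1\ge\dots\ge w_M$. Since $W-B\ge0$, for $j\ge m$ we have by (2.1)
$$S_j(\lambda(W-B))\le\operatorname{tr}(W-B)=\Big(1-\frac1m\Big)\sum w_i\le\Big(1-\frac1m\Big)\sum v_i=S_j(v').$$
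So fix $j\le m-1$.

*Step 1. Replace $B$ by a matrix of rank at most one.* This is the Schur product argument of Bapat and Sunder [BS]. Put $a_i=\sqrt{w_i/m}$. Define $C_{ik}=B_{ik}/(a_ia_k)$ if $a_ia_k\ne0$, and $C_{ik}=\delta_{ik}$ otherwise. Then $C\ge0$ and $C_{ii}=1$. If $a_i=0$, the $i$th row of $B$ vanishes. Hence, with $\circ$ denoting the entrywise product,
$$W-B=(W-aa^t)\circ C .$$
Suppose $0\le Q\le I$ and $\operatorname{tr}Q=j$. Schur's product theorem, applied to $Q$ and to $I-Q$, shows that $Q\circ C$ satisfies the same conditions. Since $\operatorname{tr}((X\circ C)Q)=\operatorname{tr}(X(Q\circ C))$ for symmetric $X$, (A.2) gives
$$S_j(W-B)\le S_j(W-aa^t). \tag{2.2}$$

*Step 2. Shorten $w$ to a list of length $m$.* (The same shortening is used for another purpose in [Ni].) Let $l\in\{0,\dots,m-1\}$ be the least index for which
$$w_{l+1}\ \le\ c\equiv\frac{w_{l+1}+\dots+w_M}{m-l}.$$
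Such an index exists, since $l=m-1$ qualifies. If $l\ge1$, minimality gives $(m-l+1)w_l>w_l+(m-l)c$, that is, $w_l>c$. Therefore
$$u\equiv(w_1,\dots,w_l,c,\dots,c)\in\mathbb R^m_{\ge0}$$
is non-increasing, and it has the same sum as $w$.

The inequality $S_i(u)\le S_i(v)$ holds for $0\le i\le l$ and for $i=m$, because $w\prec_w v$ (here $S_0=0$). On the range $l\le i\le m$ its left side is affine in $i$ and its right side is concave. Thus $u\prec_w v$, and Lemma 2.2(2) gives
$$S_j(u')\le S_j(v'). \tag{2.3}$$

*Step 3. Compare.* Let $W^+=\operatorname{diag}(w_1,\dots,w_l,c,\dots,c)$, of size $M$, so that $W\le W^+$. Put $b_i=\sqrt{u_i/m}$ for $i\le m$. The vectors $a$ and $(b,0)\in\mathbb R^M$ have the same length and the same first $l$ coordinates. Hence some orthogonal transformation of the last $M-l$ coordinates carries $a$ to $(b,0)$. It commutes with $W^+$, so $W^+-aa^t$ is conjugate to
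$$\big(\operatorname{diag}(u)-bb^t\big)\oplus cI_{M-m}.$$
By Lemma 2.2(1) its eigenvalues are $(u',0,c,\dots,c)$. By (2.1) every entry of $u'$ is at least $c\geq 0$, so the $m-1$ largest eigenvalues form the list $u'$. Consequently
$$S_j(W-aa^t)\le S_j(W^+-aa^t)=S_j(u').$$
Together with (2.2) and (2.3), this proves the lemma. ∎

## 3. Two Operations on Gårding Eigenvalues.

We recall some of Gårding's theory ([Går], [HL₁]). Let $p$ be a universal G-D polynomial of degree $N$. The cone $\Gamma(p)$ is open and convex. For $y\in\Gamma(p)$ and $z\in\mathbb R^n$ there is a list $\lambda^{p,y}(z)$ of $N$ real numbers, the **$y$-eigenvalues** of $z$, such that
$$p(ty+sz)=p(y)\prod_{i=1}^N\big(t+s\,\lambda_i^{p,y}(z)\big). \tag{3.1}$$
They are all positive if and only if $z\in\Gamma(p)$. They are all non-negative if $z\in\overline{\Gamma(p)}$, and in particular if $z\in\mathbb R^n_{\ge0}$. It follows that
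$$y-\delta z\in\Gamma(p)\quad\iff\quad\delta\,\lambda_i^{p,y}(z)<1\ \text{ for all } i. \tag{3.2}$$

We also need the solution of the Lax conjecture. The idea of using it to carry matrix inequalities over to hyperbolic polynomials is found in [Gu₁].

**Theorem 3.1. (Helton–Vinnikov [HV], Lewis–Parrilo–Ramana [LPR]).** *Let $P(t,s,r)$ be a real homogeneous polynomial of degree $N$ with $P(1,0,0)=1$, such that $t\mapsto P(t,s,r)$ has only real roots for all real $s,r$. Then $P=\det(tI+sW+rB)$ for some real symmetric $N\times N$ matrices $W$ and $B$.*

For the rest of this section assume that $N\le n$, and write $E=E_N$. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and set
$$z_m=e_1+\dots+e_m .$$

**Definition 3.2.** A pair $(y,z)$ is **dominated** if $y\in\Gamma(p)\cap\Gamma_N$, $z\in\mathbb R^n_{\ge0}$, and
$$\lambda^{p,y}(z)\ \prec_w\ \lambda^{E,y}(z).$$

This property is preserved by two operations. The first changes the direction $z$, and the second changes the base point $y$.

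**Lemma 3.3. (Dropping a Coordinate).** *Suppose $2\le m\le n$ and $y_1=\dots=y_m$. If $(y,z_m)$ is dominated, then so is $(y,z_{m-1})$.*

**Proof.** We first compute the eigenvalues for $E$. Since $E$ is affine in each variable, $g(s)\equiv E(y-sz_m)$ has degree at most $m$. After adding or removing zeros, the list $\lambda^{E,y}(z_m)$ therefore becomes a vector $v\in\mathbb R^m_{\ge0}$ with
$$g(s)=g(0)\prod_{i=1}^m(1-sv_i).$$
By symmetry, the first $m$ partial derivatives of $E$ at $y-sz_m$ all equal $-g'(s)/m$. Since $E$ is affine in the $m$th variable,
$$E(y-sz_{m-1})=g(s)-\frac sm\,g'(s)=g(0)\prod_{i=1}^{m-1}(1-sv_i').$$
The last equality comes from differentiating $g(0)\chi_v(t)=t^mg(1/t)$ and putting $t=1/s$. Thus $\lambda^{E,y}(z_{m-1})=v'$, up to zeros.

Now consider $p$. By Theorem 3.1 there are real symmetric matrices $W,B$ with
$$\frac{p(ty+sz_m+re_m)}{p(y)}=\det(tI+sW+rB). \tag{3.3}$$
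The eigenvalues of $W$, $B$ and $W-B$ are the $y$-eigenvalues of $z_m$, $e_m$ and $z_{m-1}$, respectively. All of these are non-negative, so $0\le B\le W$.

At $ty-z_m$ the first $m$ partial derivatives of $p$ agree. So at the point $(t,-1,0)$ the $r$-derivative of (3.3) is $1/m$ times the $s$-derivative. For large $t$ this says that
$$\operatorname{tr}\big((tI-W)^{-1}B\big)=\frac1m\operatorname{tr}\big((tI-W)^{-1}W\big).$$
Both sides are rational in $t$. Comparing residues at an eigenvalue $\omega$ of $W$, with eigenspace $U_\omega$, we see that the restriction of the quadratic form $B$ to $U_\omega$ has trace $(\omega/m)\dim U_\omega$. By (A.3), $U_\omega$ has an orthonormal basis in which each diagonal entry of this form is $\omega/m$.

In the union of these bases, $W=\operatorname{diag}(w)$ and $B_{ii}=w_i/m$. By hypothesis $w\prec_w v$. Basic Lemma 2.1 now gives
$$\lambda^{p,y}(z_{m-1})=\lambda(W-B)\prec_w v'. \qquad ∎$$

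**Note.** In this setting, Step 1 of the Basic Lemma compares a translate of $p$ with its first order Taylor polynomial. A comparison of that kind for the largest root is known from work on mixed characteristic polynomials; see [Br, Thm. 5.2].

**Lemma 3.4. (Lowering the Base Point).** *Suppose $(y,z)$ is dominated, $\delta\ge0$, and $\tilde y\equiv y-\delta z\in\Gamma_N$. Then $\tilde y\in\Gamma(p)$, the pair $(\tilde y,z)$ is dominated, and*
$$\frac{p(\tilde y)}{E(\tilde y)}\ \ge\ \frac{p(y)}{E(y)}. \tag{3.4}$$
*If $\delta>0$ and equality holds, then $\lambda^{p,y}(z)=\lambda^{E,y}(z)$ up to order.*

**Proof.** Put $w=\lambda^{p,y}(z)$, $v=\lambda^{E,y}(z)$ and $T=\max v$. By (3.2) for $E$, we have $\delta T<1$. Since $\max w\le T$, (3.2) for $p$ gives $\tilde y\in\Gamma(p)$.

By (3.1),
$$p(\tilde y-sz)=p(y)\prod_i(1-\delta w_i-sw_i)=p(\tilde y)\prod_i\big(1-s\,\phi(w_i)\big),\qquad \phi(\tau)\equiv\frac{\tau}{1-\delta\tau}.$$
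So the $\tilde y$-eigenvalues of $z$ are the $\phi(w_i)$ for $p$, and likewise the $\phi(v_i)$ for $E$. The function $\phi$ is convex and increasing on $[0,T]$. Applying (A.1) to $\xi\mapsto\max_{|J|=j}\sum_{i\in J}\phi(\xi_i)$ shows that $(\tilde y,z)$ is dominated.

Finally,
$$\log\frac{p(\tilde y)}{E(\tilde y)}-\log\frac{p(y)}{E(y)}=\sum_{j\ge1}\frac{\delta^j}{j}\Big(\sum_iv_i^j-\sum_iw_i^j\Big),$$
and each term is non-negative by (A.1). This proves (3.4). If $\delta>0$ and the sum vanishes, then $v$ and $w$ have the same power sums, so they agree up to order. ∎

## 4. Invariant G-D Operators – Proof of the Main Theorem.

Since $F=p\circ\lambda$ and $\Gamma_F=\lambda^{-1}(\Gamma(p))$, it is enough to prove each assertion for $p$ on $\mathbb R^n$. This treats the real, complex and quaternionic cases together.

**Proof of (a).** Let $x\in\Gamma_N$. Both cones and both polynomials are invariant under permutations, so we may assume that $x_1\le\dots\le x_n$. Then $x_n>0$. Define
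$$y^{(m)}=(\underbrace{x_m,\dots,x_m}_{m},x_{m+1},\dots,x_n),\qquad 1\le m\le n.$$
Each $y^{(m)}$ lies in $x+\mathbb R^n_{\ge0}\subset\Gamma_N$, and
$$y^{(n)}=x_ne,\qquad y^{(1)}=x,\qquad y^{(m-1)}=y^{(m)}-(x_m-x_{m-1})\,z_{m-1}.$$

We show by descending induction on $m$ that $(y^{(m)},z_m)$ is dominated. For $m=n$, both lists of eigenvalues consist of $N$ copies of $1/x_n$. Suppose the claim holds for some $m\ge2$. The first $m$ coordinates of $y^{(m)}$ are equal, so $(y^{(m)},z_{m-1})$ is dominated by Lemma 3.3. Then $(y^{(m-1)},z_{m-1})$ is dominated by Lemma 3.4, with $\delta=x_m-x_{m-1}$.

In particular $x=y^{(1)}\in\Gamma(p)$. Moreover, (3.4) at each step gives
$$\frac{p(x)}{E(x)}=\frac{p(y^{(1)})}{E(y^{(1)})}\ \ge\ \frac{p(y^{(2)})}{E(y^{(2)})}\ \ge\ \cdots\ \ge\ \frac{p(y^{(n)})}{E(y^{(n)})}=1. \tag{4.1}$$
This proves (a). ∎

**Proof of (c) in case (a).** Suppose $p(x)=E(x)$, where $x$ is as above and is not a multiple of $e$. Scale so that $x_n=1$, and let $m\le n-1$ be the largest index with $x_m<1$. Then $y^{(m+1)}=e$ and $y^{(m)}=e-(1-x_m)z_m$. Every inequality in (4.1) is an equality, so the last assertion of Lemma 3.4 gives
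$$(p-E)(e+sz_m)=0\qquad\text{for all } s. \tag{4.2}$$

Let $H$ be the Hessian matrix of $p-E$ at $e$. By symmetry and Euler's formula, $p$ and $E$ both have gradient $(N/n)e$ at $e$. Euler's formula for the gradient then gives $He=0$. Since $H$ commutes with permutations, $H=\kappa\,(I-\frac1nee^t)$ for some $\kappa\in\mathbb R$. By (4.2),
$$0=z_m^tHz_m=\kappa\,\frac{m(n-m)}n,$$
so $H=0$. Write $p=\sum a_\alpha x^\alpha$. Since $E$ is affine in each variable, we obtain
$$\sum_\alpha a_\alpha\,\alpha_i(\alpha_i-1)=\frac{\partial^2p}{\partial x_i^2}(e)=0\qquad\text{for each } i.$$
All $a_\alpha\ge0$, so only square-free monomials occur in $p$. Symmetry and $p(e)=1$ now force $p=E$. ∎

**Proof of (b), and of (c) in case (b).** For a multi-index $\alpha$, let $[\alpha](x)$ be the average of $x^\alpha$ over all permutations of the variables. Since $p$ is symmetric with non-negative coefficients and $p(e)=1$, it is a convex combination of the $[\alpha]$ with $|\alpha|=N$.

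Let $\beta$ have $r$ entries equal to $d+1$ and $n-r$ entries equal to $d$. Then $[\beta]=(x_1\cdots x_n)^dE_r$. Every $\alpha$ with $|\alpha|=N$ majorizes $\beta$. Indeed, if two entries of $\alpha$ differ by at least 2, moving one unit from the larger to the smaller lowers $\alpha$ in the majorization order, and this process ends at a permutation of $\beta$.

Muirhead's theorem [HLP, Thm. 45] gives $[\alpha](x)\ge[\beta](x)$ on $\mathbb R^n_{>0}$, with strict inequality unless $x$ is a multiple of $e$ or $\alpha$ is a permutation of $\beta$. Both assertions follow. ∎

## 5. Operators of High Degree and the Work of Pham.

Part (a) also has consequences for operators of arbitrarily large degree. Let $\lambda^F(A)\in\mathbb R^N$ be the Gårding eigenvalues of $A$, defined by $F(tI+A)=\prod_i(t+\lambda_i^F(A))$. By [HL₂, Thm. 7.4], if $P$ is a universal G-D polynomial in $N$ variables, then the **composition** $P_F(A)\equiv P(\lambda^F(A))$ is an invariant G-D operator. It has the same degree as $P$, and its Gårding cone is $(\lambda^F)^{-1}(\Gamma(P))$.

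**Corollary 5.1.** *Let $F$ be an invariant G-D operator of any degree $N$, and let $1\le k\le\min\{n,N\}$. Then $\lambda^F$ maps $\Gamma_k\subset\mathcal S$ into $\Gamma_k\subset\mathbb R^N$, and*
$$\binom Nk^{-1}\sigma_k\big(\lambda^F(A)\big)\ \ge\ \binom nk^{-1}\sigma_k\big(\lambda(A)\big)\qquad\text{for all } A\in\Gamma_k .$$

**Proof.** Apply Theorem 1.1(a) to $P_F$, where $P=\binom Nk^{-1}\sigma_k$ on $\mathbb R^N$. ∎

**Definition 5.2.** Let $1\le k\le n$. An invariant G-D operator $F$ of degree $N$ **majorizes $\sigma_k$** if $\Gamma_k\subset\Gamma_F$ and $F^{1/N}\ge E_k^{1/k}$ on $\Gamma_k$.

In this language, (1.1) says that every $F$ majorizes $\sigma_n$. The question left open in [Ph, §4] is whether the first condition in Definition 5.2 implies the second when $3\le k\le n-1$.

**Theorem 5.3.** *The class of invariant G-D operators which majorize $\sigma_k$ contains every invariant G-D operator of degree at most $k$. It is closed under products and under all compositions $F\mapsto P_F$.*

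**Proof.** If $N\le k$, then $\Gamma_k\subset\Gamma_N\subset\Gamma_F$, and $F^{1/N}\ge E_N^{1/N}\ge E_k^{1/k}$ on $\Gamma_k$, by Theorem 1.1(a) and Maclaurin's inequalities.

For a product, the Gårding cone is the intersection of the two cones, and the inequalities $F\ge E_k^{N/k}$ multiply.

Finally, suppose $F$ majorizes $\sigma_k$ and $A\in\Gamma_k$. Then $\lambda^F(A)\in\mathbb R^N_{>0}\subset\Gamma(P)$, so $A$ lies in the Gårding cone of $P_F$. Applying (1.1) to $P$ gives
$$P_F(A)^{1/\deg P}\ \ge\ \Big(\prod_i\lambda_i^F(A)\Big)^{1/N}=F(A)^{1/N}\ \ge\ E_k(A)^{1/k}. \qquad ∎$$

## 6. Maximum Estimates – Work of Kuo–Trudinger.

Majorization of $\sigma_k$ gives a quantitative form of ellipticity in every direction of $\Gamma_k$. For $k=n$, the second inequality below is (3.3) of [HL₂].

**Proposition 6.1.** *Suppose $F$ majorizes $\sigma_k$, and put $G=F^{1/N}$. Then for all $A\in\Gamma_F$ and $B\in\Gamma_k$,*
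$$\langle D_AG,B\rangle\ \ge\ E_k(B)^{1/k}\qquad\text{and}\qquad G(A+B)-G(A)\ \ge\ E_k(B)^{1/k}.$$

**Proof.** By [Går], $G$ is concave on $\overline{\Gamma_F}$. It is homogeneous of degree one, so
$$\langle D_AG,A\rangle=G(A),\qquad\langle D_AG,B\rangle\ge G(B)\quad\text{for } B\in\overline{\Gamma_F}. \tag{6.1}$$
This gives the first inequality. The second follows by integrating the first along the segment from $A$ to $A+B$. ∎

We now restrict to the real case, and fix a bounded domain $\Omega\subset\mathbb R^n$. Let $q$ satisfy
$$q=k\ \ \text{ if } k>n/2,\qquad q>n/2\ \ \text{ if } k\le n/2. \tag{6.2}$$
For a symmetric matrix $a$ whose eigenvalue vector lies in the dual cone of $\Gamma_k$, set
$$\rho_k^*(a)=\inf\Big\{\tfrac1n\,\lambda(a)\cdot\mu\ :\ \mu\in\Gamma_k,\ E_k(\mu)\ge1\Big\}.$$

**Theorem 6.2. (Kuo–Trudinger [KT]).** *Let $a(x)$ be such a matrix, with $\rho_k^*(a(x))>0$, at each $x\in\Omega$. Suppose $w\in C^2(\Omega)\cap C(\overline\Omega)$ satisfies $\langle a,D^2w\rangle\ge-h$ in $\Omega$ and $w\le0$ on $\partial\Omega$. Then*
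$$\sup_\Omega w\le C\,\big\|h/\rho_k^*(a)\big\|_{L^q(\Omega)},\qquad C=C(n,k,q,\Omega).$$

This yields the following estimate.

**Theorem 6.3.** *Let $F$ be a real invariant G-D operator of degree $N$ which majorizes $\sigma_k$. (This always holds with $k=\min\{N,n\}$.) Let $u,v\in C^2(\Omega)\cap C(\overline\Omega)$ satisfy*
$$F(D^2u)=f,\quad D^2u\in\Gamma_F,\qquad F(D^2v)=g,\quad D^2v\in\overline{\Gamma_F}.$$
*Then, for $q$ as in (6.2),*
$$\sup_\Omega(v-u)\ \le\ \sup_{\partial\Omega}(v-u)+C\,\big\|(f^{1/N}-g^{1/N})_+\big\|_{L^q(\Omega)},$$
*where $C=C(n,k,q,\Omega)$ does not depend on $F$. In particular,*
$$\inf_\Omega u\ \ge\ \inf_{\partial\Omega}u-C\,\|f^{1/N}\|_{L^q(\Omega)}. \tag{6.3}$$

**Proof.** Let $a(x)$ be the gradient of $G=F^{1/N}$ at $D^2u(x)$. Apply Proposition 6.1 to matrices $B$ which are diagonal in an eigenbasis of $a(x)$. This gives $\lambda(a)\cdot\mu\ge E_k(\mu)^{1/k}$ for all $\mu\in\Gamma_k$. Hence $\lambda(a)$ lies in the dual cone of $\Gamma_k$, and $\rho_k^*(a)\ge1/n$. By (6.1),
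$$\langle a,D^2(v-u)\rangle\ \ge\ g^{1/N}-f^{1/N}.$$
Now apply Theorem 6.2 to $w=v-u-\sup_{\partial\Omega}(v-u)$. Taking $v=0$ gives (6.3). ∎

For example, if $n/2<N\le n$, then the $L^1$ norm of $F(D^2u)$ controls how far $u$ can fall below its boundary values, whichever invariant G-D operator of degree $N$ is used. Determinant majorization gives only the exponent $q=n$, which requires the $L^{n/N}$ norm. (See [HP] for Alexandrov estimates obtained in that way, for a wider class of operators.)

**Example 6.4.** *For $F=E_k$, the estimate (6.3) fails for every $q<\max\{k,n/2\}$.* On the unit ball, with $\rho=|x|$ and $0<\epsilon<1$, let $u_\epsilon$ be the radial function with
$$u_\epsilon(1)=0,\qquad u_\epsilon'(\rho)=\rho\,b(\rho),\qquad b=(\rho^2+\epsilon^2)^{-n/2k}.$$
The Hessian has the eigenvalue $b$ with multiplicity $n-1$, and the eigenvalue $b+\rho b'$. Hence
$$E_j(D^2u_\epsilon)=b^j\Big(1-\frac jk\,\frac{\rho^2}{\rho^2+\epsilon^2}\Big).$$
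So $D^2u_\epsilon\in\Gamma_k$, and $f_\epsilon\equiv E_k(D^2u_\epsilon)=\epsilon^2(\rho^2+\epsilon^2)^{-(n+2)/2}$. Integrating $u_\epsilon'$ gives $-u_\epsilon(0)\ge c\max\{1,\epsilon^{2-n/k}\}$, with $c>0$ independent of $\epsilon$.

As $\epsilon\to0$, the functions $f_\epsilon$ stay bounded in $L^1$ and tend to zero almost everywhere. Therefore $\|f_\epsilon^{1/k}\|_{L^q}\to0$ if $q<k$. If $k\le q<n/2$, scaling gives $\|f_\epsilon^{1/k}\|_{L^q}\le C\epsilon^{n/q-n/k}=o(\epsilon^{2-n/k})$. In both cases (6.3) fails.

## 7. Positive Coefficients or a Central Ray are not Enough.

The inequality (1.1) survives when hyperbolicity is weakened to non-negativity of the coefficients [HL₂], and also when invariance is weakened to the Central Ray Hypothesis [HL₃]. Theorem 1.1(a) survives neither change, even if a positive constant is allowed in (1.2).

**Example 7.1.** On $\mathbb R^{15}$ let $p(x)=\frac1{15}\sum x_i^3$. This polynomial is symmetric, has non-negative coefficients, and satisfies $p(e)=1$. At $x=(-3,1,\dots,1)$ we have $E_j(x)=1-\frac{4j}{15}$, so $x\in\Gamma_3$. However, $p(x)=-\frac{13}{15}<0$.

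**Example 7.2.** On real symmetric $4\times4$ matrices let
$$F(A)=\tfrac14(a_{11}+a_{22})(a_{33}+a_{44}).$$
This is a non-invariant G-D operator of degree 2 with $D_IF=\frac12I$. It vanishes at $\operatorname{diag}(1,1,0,0)$, which lies in $\Gamma_2$. For $3\le k\le n-1$, Pham's examples [Ph, §4] show that without invariance, majorization of $\sigma_k$ can fail even when $\Gamma_k\subset\Gamma_F$ is assumed.

## Appendix A. Weak Majorization.

We have used three standard facts. A reference is [MOA].

**(A.1)** *Let $\Phi:[0,T]^m\to\mathbb R$ be symmetric, convex, and non-decreasing in each variable. If $u,v\in[0,T]^m$ and $u\prec_w v$, then $\Phi(u)\le\Phi(v)$.*

This holds because $u\prec_w v$ if and only if $u$ lies coordinatewise below a convex combination of permutations of $v$.

**(A.2) (Ky Fan).** *For a real symmetric $M\times M$ matrix $X$ and $1\le j\le M$,*
$$S_j(X)=\max\{\operatorname{tr}(XQ):\ 0\le Q\le I,\ \operatorname{tr}Q=j\}.$$
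*In particular $S_j$ is convex, and $S_j(X)\le S_j(Y)$ whenever $X\le Y$.*

**(A.3)** *A quadratic form of trace $d\kappa$ on a Euclidean space of dimension $d$ has all its diagonal entries equal to $\kappa$ in some orthonormal basis.*

Indeed, $\kappa$ lies between the extreme eigenvalues, so it is the value of the form at some unit vector. The restriction to the orthogonal complement of that vector has trace $(d-1)\kappa$, and one concludes by induction.
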